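# A conserved nuclear parity of Eu³⁺ ions and single-shot readout in a microcavity at low cooperativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A doubly resonant microcavity can halve the lifetime of Eu³⁺ in a nanoparticle, but single-shot readout of the nuclear spin has been projected only for a cooperativity $C\approx1$, four orders of magnitude above the reported value. We show theoretically that this increase is unnecessary. In the standard spin-Hamiltonian model, a nuclear spin 5/2 at zero field has a parity that is conserved through any number of optical cycles, even at a site without symmetry. A six-tone drive makes one parity bright and the other dark, with an error that falls exponentially in time at any nonzero collection rate. In yttria, a parity also survives a magnetic field along the twofold axis. For the reported cavity with $C=8\cdot10^{-5}$, we bound the readout error by 0.36 % at a mean duration below 0.12 s. This figure assumes an isolated ion, at most 3 % off-resonant excitation per pulse, and a residual flip probability of at most $10^{-5}$ per pulse period.

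## 1 Introduction

Europium ions in solids combine narrow optical lines with nuclear spins that stay coherent for hours. Using them as individual qubits requires a measurement of the spin in a single run. Eichhorn et al. [1] coupled Eu³⁺:Y₂O₃ nanoparticles to a fiber cavity resonant at both 580 nm and 611 nm. They measured an effective Purcell factor $F=1.0$ and estimated that one ion should be detectable. They anticipated single-shot spin readout at $C\approx1$, compared with their value of $8\cdot10^{-5}$. A molecular complex has since reached $F=2.55$, but that work reports that single Eu³⁺ ions have still not been detected [2].

A larger Purcell factor leaves the main obstacle to fluorescence readout in place. The cavity line is wider than the hyperfine structure, so it enhances spin-changing and spin-preserving decays alike. Suppose that a decay returns the ion to the driven level with probability $p$ and produces a count with probability $\eta_t$. The ion is then pumped away unseen with probability

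$$P_0=\sum_{n\ge1}p^{n-1}(1-p)(1-\eta_t)^n=\frac{(1-p)(1-\eta_t)}{1-p(1-\eta_t)}.\tag{1}$$

Take $p=0.86$, the largest value in Eu³⁺:Y₂SiO₅ [3], and $\eta_t=0.26$, the limit $F\to\infty$ for the optics of [1]. The mean readout error is then at least $P_0/2=14\,\%$. The three-tone repumping considered in [1] prevents this loss, but it makes all ground levels bright.

Several remedies are known. A cavity that resolves the hyperfine lines has given 91(2) % fidelity for ¹⁶⁷Er, with a Purcell factor of 95 and a field of 6.8 T [4]. Fidelities of 99.7–99.9 % have been predicted with a buffer ion and a separate readout ion [5]. The closest earlier proposal uses a large magnetic field to align the ground and excited spin states, and predicts a finite cyclicity above $10^4$ for Pr³⁺:Y₂SiO₅ [6].

Here we show that the twelve levels of the europium transition split into two exactly closed sets of six. We derive two ways to make only one set fluoresce, and we bound the readout error. Neither needs an auxiliary ion or a hyperfine-selective cavity. The work is analytical: it lowers the cavity requirement for readout and reports no new measurement or Purcell factor.

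## 2 Methods

We use the effective nuclear Hamiltonians of the $^7F_0$ ground level and the $^5D_0$ excited level [3],

$$H_x=\mathbf I\cdot\mathbf Q_x\cdot\mathbf I+\mathbf B\cdot\mathbf M_x\cdot\mathbf I,\qquad x=g,e,$$

with $I=5/2$ and $\hbar=1$. The tensors may have any values and orientations. The full Hamiltonian is

$$H(t)=\Pi_g\otimes H_g+\Pi_e\otimes H_e+K(t)\otimes\mathbb 1,\tag{2}$$

where $\Pi_x$ projects on an electronic level. The operator $K(t)$ is arbitrary. It contains the electronic energies, the lasers, both cavity modes, free-space emission, phonons and optical dephasing.

Equation (2) makes two standard approximations. Optical and phonon transitions act only on the electrons, and relaxation through the higher $^7F_J$ levels is too fast for the nucleus to evolve. Corrections are discussed in Section 6.

The excited level decays at the rate $\gamma=(1+F)/T_1$, and optical coherences decay at $\Gamma_h/2$. If $\eta$ is the detection efficiency for a cavity photon, a decay gives a count with probability $\eta_t=\eta F/(1+F)$.

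From [1] we take $T_1=2.0$ ms, $\Gamma_h=2\pi\cdot3.3$ MHz and a dark count rate $r_d=20\ \mathrm{s^{-1}}$. The finesse of 17,500 corresponds to 359 ppm of loss, of which 200 ppm is useful transmission. A particle of diameter $d$ adds $13\,(d/60\,\mathrm{nm})^6$ ppm. With a path transmission of 0.8 and a detector efficiency of 0.65, this gives $\eta\ge0.26$ for the smallest particle studied there (70 nm) and $\eta\ge0.18$ for the largest (95 nm).

## 3 Conserved nuclear parity

At zero field, each electronic level consists of three Kramers doublets. Let $p_{jk}$ be the branching ratio between ground doublet $j$ and excited doublet $k$.

**Result 1.** *For any two time-reversal-invariant Hamiltonians $H_g$ and $H_e$ of a spin 5/2, there is a Hermitian operator $\Sigma$ with $\Sigma^2=\mathbb 1$ that commutes with both. It takes both values $\pm1$ in every doublet. The overlap matrices between ground and excited states in the two sectors are a $3\times3$ unitary $V$ and its complex conjugate $V^*$.*

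Thus $\Sigma$ commutes with Eq. (2) at all times. It is conserved for every laser waveform, every Purcell factor and every optical linewidth.

The $SU(2)$ structure of the doublet overlaps used below is known [7, 8]. So is the related fact that $3\times3$ quaternionic and complex unitaries admit the same moduli [9]. To our knowledge, the resulting conservation law for optical cycling has not been identified.

*Proof.* Let $\Theta$ be time reversal, with $\Theta^2=-1$. Choose orthonormal eigenbases $(g_j,\Theta g_j)$ and $(e_k,\Theta e_k)$. Antiunitarity gives $\langle\Theta g|\Theta e\rangle=\langle g|e\rangle^*$ and $\langle g|\Theta e\rangle=-\langle\Theta g|e\rangle^*$. Each $2\times2$ block of the overlap matrix therefore has the form

$$O_{jk}=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix}=\sqrt{p_{jk}}\,U_{jk},\qquad U_{jk}\in SU(2).$$

By unitarity, there are two nonzero blocks in different rows and columns. Label the doublets so that these are $O_{13}$ and $O_{31}$.

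The basis of each doublet can be rotated by any element of $SU(2)$. Use the three ground rotations to set $O_{j1}=\sqrt{p_{j1}}\,\mathbb 1$. Then use the rotations of excited doublets 2 and 3 to set $O_{1k}=\sqrt{p_{1k}}\,\mathbb 1$. Orthogonality of block columns 1 and 2, and of block rows $j=2,3$ with row 1, now reads

$$\begin{aligned}\sqrt{p_{11}p_{12}}\,\mathbb 1+\sqrt{p_{21}}\,O_{22}+\sqrt{p_{31}}\,O_{32}&=0,\\ \sqrt{p_{11}p_{j1}}\,\mathbb 1+\sqrt{p_{12}}\,O_{j2}+\sqrt{p_{13}}\,O_{j3}&=0.\end{aligned}\tag{3}$$

These equations express $O_{32}$, $O_{23}$ and $O_{33}$ as real combinations of $\mathbb 1$ and $O_{22}$. Apply to all six doublets one rotation that diagonalizes $O_{22}$. Every block then becomes $\mathrm{diag}(V_{jk},V_{jk}^*)$. The first members of the ground doublets thus span the same space as the first members of the excited doublets. Set $\Sigma=+1$ on this space and $\Sigma=-1$ on its orthogonal complement. ∎

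The two sectors differ in the sign of

$$J=\mathrm{Im}\,(V_{11}V_{22}V_{12}^*V_{21}^*),$$

the invariant that Jarlskog introduced for quark mixing [10]. Its magnitude follows from the branching ratios alone. The numbers $z_k=V_{1k}V_{2k}^*$ sum to zero, and $J=\mathrm{Im}(z_1z_2^*)$. With $a_k=|z_k|^2=p_{1k}p_{2k}$, the law of cosines gives

$$J^2=a_1a_2-\tfrac14(a_3-a_1-a_2)^2.\tag{4}$$

For $J\neq0$ and three distinct doublet energies in each level, $\Sigma$ has an explicit form. Let $L=i[H_g,H_e]$. Its blocks in the two sectors are a traceless matrix $L_+$ and $-L_+^*$. The Cayley–Hamilton theorem, applied to each block, gives

$$L^3-\tfrac14\,\mathrm{Tr}(L^2)\,L=(\det L_+)\,\Sigma.\tag{5}$$

Here $|\det L_+|$ equals $2|J|$ times the product of the three ground and three excited energy differences [10], so it is nonzero.

As an example, take site I of ¹⁵¹Eu³⁺:Y₂SiO₅, which has no point symmetry. Its fitted spin Hamiltonians give $p_{1k}=(0.02,0.18,0.80)$ and $p_{2k}=(0.12,0.71,0.17)$ [3]. Normalization then gives $p_{3k}=(0.86,0.11,0.03)$, and Eq. (4) yields $|J|\approx0.017$. No single line supports more than about seven cycles on average, yet the parity is conserved indefinitely under Eq. (2).

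## 4 Multimodal readout at zero field

The two sectors have the same line positions and strengths. If $V$ is real, they respond identically to any optical drive. For $J\ne0$ they can be distinguished by interference around a closed loop of transitions, a principle known from atomic and molecular physics [11].

We apply six phase-coherent resonant tones near 580 nm along the ring

$$g_1-e_1-g_2-e_2-g_3-e_3-g_1.$$

Their amplitudes are chosen so that all six Rabi frequencies equal $\Omega$. The drive is continuous, and photons are counted in the second cavity mode at 611 nm, where there is no laser light. Let $r\le\gamma$ be the count rate of an excited ion.

The nuclear overlaps add a phase $\pm\arg Z$ to the ring in sector $\pm$, where

$$Z=V_{11}V_{21}^*V_{22}V_{32}^*V_{33}V_{13}^*.$$

Column orthogonality gives $V_{33}V_{32}^*=-V_{13}V_{12}^*-V_{23}V_{22}^*$. Hence $Z=-p_{13}z_1z_2^*-p_{22}z_1z_3^*$ and

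$$\mathrm{Im}\,Z=J\,(p_{22}-p_{13}).\tag{6}$$

Unless all nine branching ratios are equal, the doublets can be labelled so that $p_{22}\neq p_{13}$. For $J\neq0$ we then define $\delta\in(0,\pi/2]$ by $\sin\delta=|\mathrm{Im}\,Z|/|Z|$.

**Result 2.** *In the rotating-wave approximation, the laser phases can be set so that sector $-$ has a stationary dark state. Suppose also that $u=\Gamma_h/[4\Omega\sin(\delta/3)]<1$. Then every state of sector $+$ gives no count during a time $t$ with probability*

$$P(t)\le\frac{1+u}{1-u}\,\exp\!\left(-\frac{1-u}{1+u}\,\frac{rt}{2}\right).\tag{7}$$

*Proof.* A uniform six-site ring with total phase $\Phi$ has eigenvalues $\Omega\cos[(\Phi+2\pi n)/6]$, $n=0,\dots,5$. Adjust one laser phase so that $\Phi=\pi$ in sector $-$. Its eigenvalues are then $0$ and $\pm\sqrt3\,\Omega/2$, each twice. The $3\times3$ coupling matrix between ground and excited states thus has rank two. Its null vector in the ground level is the dark state, which is unaffected by decay and optical dephasing.

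In sector $+$, the phase is $\pi\pm2\delta$ modulo $2\pi$. The drive Hamiltonian $H_+$ has eigenvalues

$$\pm\Omega\sin(\delta/3),\qquad\pm\Omega\cos(\pi/6-\delta/3),\qquad\pm\Omega\cos(\pi/6+\delta/3).\tag{8}$$

The smallest modulus is $E_0=\Omega\sin(\delta/3)>0$.

Let $D=\Pi_e-\Pi_g$ and $X=-\tfrac i2H_+^{-1}D$. Since $H_+$ anticommutes with $D$, the operator $X$ is Hermitian and satisfies $i[H_+,X]=D$ and $\|X\|=1/(2E_0)$. It contains only optical coherences.

Let $\tilde\rho$ be the unnormalized state conditioned on no count, so that $P=\mathrm{tr}\,\tilde\rho$. Undetected decays feed only the ground-level block, which does not contribute to $\mathrm{tr}\,X\tilde\rho$. Therefore

$$\dot P=-\frac r2\left(P+\mathrm{tr}\,D\tilde\rho\right),\qquad\frac{d}{dt}\mathrm{tr}\,X\tilde\rho=\mathrm{tr}\,D\tilde\rho-\frac{\Gamma_h}{2}\,\mathrm{tr}\,X\tilde\rho.$$

The combination $W=P+\frac r2\,\mathrm{tr}\,X\tilde\rho$ obeys $\dot W\le-\frac r2(1-u)P$. Since $r\le\Gamma_h$, we also have $|W-P|\le uP$. It follows that $\dot W\le-\frac r2\frac{1-u}{1+u}W$. Integrating with $W(0)\le1+u$ and using $P\le W/(1-u)$ gives Eq. (7). ∎

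Without background, a single count identifies sector $+$, and the error tends to zero for every $r>0$. The cavity sets only the duration of the measurement. The dark state has weight 1/3 in each ground doublet, so the drive itself prepares it from any state of sector $-$ after at most three decays on average.

For the Y₂SiO₅ example, $\sin\delta\approx0.7$. The dressed states of opposite parity are separated by at least $G=\Omega[\cos(\pi/6-\delta/3)-\cos(\pi/6)]\approx0.1\,\Omega$. A stray magnetic coupling $w$ mixes them with amplitude of order $w/G$, so we estimate a flip rate of order $(w/G)^2\Gamma_h$. For assumed values $\Omega/2\pi=300$ kHz, $\Gamma_h/2\pi=1$ kHz and $w/2\pi=50$ Hz, this is about $0.02\ \mathrm{s^{-1}}$.

The neglected off-resonant terms conserve $\Sigma$, but they shift the lines and make sector $-$ weakly bright. The scheme therefore suits narrow optical lines. For a linewidth of 3.3 MHz we use a different drive.

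## 5 Pulsed readout in yttria nanoparticles

The europium site studied in [1] has a twofold axis $z$. For a field of any strength along this axis, the nuclear Hamiltonian of every electronic singlet is invariant under a rotation by $\pi$. We may then take

$$\Sigma=-i\,e^{i\pi I_z}.\tag{9}$$

Sector $+$ contains $m=\frac52,\frac12,-\frac32$, and sector $-$ contains $m=\frac32,-\frac12,-\frac52$. Here the conservation law is an ordinary selection rule. It also holds for the nuclear Hamiltonians of the intermediate $^7F_J$ levels. The field only has to separate the lines of the two sectors, and need not overcome the quadrupole interaction.

As in [1], we assume microsecond pulses of three tones and incoherent excitation. We tune the tones to connect the three ground states of sector $+$ to its three excited states, one to one, at a common pump rate $R$. During a pulse of length $t_p\ll1/\gamma$, the probability of any unintended transition is at most

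$$\varepsilon=Rt_p\,\max_{\text{levels}}\ \sum_{t}\sum_{l\neq t}\frac{p_l/p_t}{1+(2\Delta_{tl}/\Gamma_h)^2}.\tag{10}$$

Here $t$ runs over the three driven lines and $l$ over the lines attached to a given level. The $p$ are line strengths, and $\Delta_{tl}$ is the detuning between two lines.

Within the model, $\varepsilon$ can be made arbitrarily small if the ground and excited gyromagnetic ratios along $z$ are nonzero and unequal. To see this, drive the $\Delta m=0$ lines and increase the field. The other $\Delta m=0$ lines move away linearly, while the strengths of all remaining lines tend to zero.

We adopt $Rt_p=1.5$ and assume $\varepsilon\le0.03$. At 3.3 MHz linewidth, this permits one equally strong line 12 MHz from a tone, or three at 21 MHz. The bare ¹⁵¹Eu gyromagnetic ratio of 10.6 MHz/T suggests a field on the tesla scale.

The resonant tones give $\dot p_{\rm ex}=R(1-2p_{\rm ex})$ for the total excited population of sector $+$. Whatever the state before the pulse,

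$$p_{\rm ex}\ge\tfrac12\left(1-e^{-2Rt_p}\right)-\varepsilon\ge0.44.$$

Each pulse is followed by a counting window of length $\tau$. Define

$$m_+=1-e^{-r_d\tau}\left[1-0.44\,\eta_t\left(1-e^{-\gamma\tau}\right)\right],\qquad m_-=r_d\tau+\varepsilon\eta_t.\tag{11}$$

In sector $+$, a window contains a count with probability at least $m_+$, regardless of the earlier record. In sector $-$, each period generates at most $m_-$ counts on average.

## 6 Single-shot error estimation

We analyze the record with a sequential test of Wald's type [12], as is done for trapped ions [13]. Let $N_n$ be the number of the first $n$ windows that contain a count. Set

$$\mu=m_+-m_->0,\qquad a=\ln(m_+/m_-),\qquad S_n=aN_n-n\mu.$$

The measurement stops when $|S_n|$ first reaches a threshold $h$, and reports the sign of $S_n$.

**Result 3.** *If the parity is conserved, the error in either sector is at most $e^{-h}$. The mean numbers of periods are at most*

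$$n_+=\frac{h+a}{am_+-\mu},\qquad n_-=\frac{h+\mu}{\mu-am_-}.\tag{12}$$

*If additional processes flip the parity with conditional probability at most $q$ per period, the errors satisfy*

$$P^{\pm}_{\rm err}\le e^{-h}+q\,n_\pm.\tag{13}$$

*Proof.* In sector $+$, the increment of $S_n$ satisfies

$$\mathbb E\left[e^{-\Delta S}\mid\text{past}\right]\le e^{\mu}\left[1-m_+(1-e^{-a})\right]=e^\mu(1-\mu)\le1.$$

Thus $e^{-S_n}$ is a nonnegative supermartingale that starts at 1. By the maximal inequality, it reaches $e^h$ with probability at most $e^{-h}$. The drift of $S_n$ is at least $am_+-\mu>0$, and its value at stopping is below $h+a$. Optional stopping gives $n_+$.

In sector $-$, an excitation can outlast its window. We therefore mark each excitation, at the pulse that creates it, with probability $\eta_t$. A mark means that its spontaneous decay will be counted if it occurs. Let $\tilde N_n\ge N_n$ be the number of marks plus dark counts, and let $\tilde S_n=a\tilde N_n-n\mu\ge S_n$.

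Each increment of $\tilde N_n$ is a Poisson variable of mean $r_d\tau$ plus an independent indicator of conditional mean at most $\varepsilon\eta_t$. Hence

$$\mathbb E\left[e^{\Delta\tilde S}\mid\text{past}\right]\le e^{-\mu}\,e^{m_-(e^a-1)}=1.$$

So $\tilde S_n$, and therefore $S_n$, reaches $h$ with probability at most $e^{-h}$. The test has stopped by the time $\tilde S_n$ reaches $-h$. The drift of $\tilde S_n$ is at most $-(\mu-am_-)<0$, and it undershoots $-h$ by at most $\mu$. This gives $n_-$.

Finally, couple the processes with and without flips until the first flip. The probability that this flip precedes stopping is at most $q$ times the mean flip-free number of periods. This proves Eq. (13). ∎

The same test handles background counts in the zero-field scheme. There one takes $m_-=r_d\tau$ and $m_+=1-e^{-r_d\tau}\bar P(\tau)$, where $\bar P$ is the bound in Eq. (7), provided that $m_+>m_-$.

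Table 1 evaluates the pulsed scheme for $\tau=1/\gamma$ and $h=\ln1000$. The first case combines the measured lifetime halving of [1] with the efficiency of the largest particle. The second uses the best-case parameters tabulated there for a 70 nm particle, which has $C=8\cdot10^{-5}$.

| Parameter | Measured enhancement | Best-coupled ion |
|---|---|---|
| $F$ | 1.0 | 3.4 |
| $\eta$ | 0.18 | 0.26 |
| $\tau$ (ms) | 1.00 | 0.455 |
| $m_+$ | 0.04434 | 0.06442 |
| $m_-$ | 0.02270 | 0.01512 |
| $n_+$ | 942 | 190 |
| $n_-$ | 1076 | 254 |
| Mean flip-free duration (s) | ≤ 1.1 | ≤ 0.12 |
| Error for $q=0$ | ≤ 0.1 % | ≤ 0.1 % |
| Error for $q=10^{-5}$ | ≤ 1.2 % | ≤ 0.36 % |
| Error for $q=10^{-4}$ | ≤ 11 % | ≤ 2.7 % |

**Table 1:** Bounds from Eqs. (11)–(13) for $\varepsilon=0.03$ and 20 dark counts per second. Durations and errors refer to the less favorable sector.

Equation (2) gives $q=0$. There is then no error floor: doubling $h$ lowers the bound to $10^{-6}$ at a mean duration below 0.24 s for the best-coupled ion.

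We have no measured value of $q$ for a real nanoparticle. The following are order-of-magnitude estimates of its contributions.

- **Misalignment and strain.** A symmetry-breaking term $w$ between levels separated by $\Delta E$ flips the parity with probability of order $(2w/\Delta E)^2$ per decay. For $\Delta E/2\pi=10$ MHz, a value of $10^{-5}$ allows $w/2\pi\approx16$ kHz, or a transverse field of about 0.6 mT. Local strain must meet the same limit, which may require selecting ions.
- **Hyperfine mixing of crystal-field levels.** A coupling of 1 GHz across a splitting of 1 THz contributes about $10^{-6}$ per decay.
- **Spin relaxation.** A spin lifetime $T_s$ contributes $\tau/T_s$. For the best-coupled ion this is below $10^{-5}$ if $T_s>50$ s.
- **The relaxation cascade.** At a site without symmetry, the nuclear Hamiltonians of the intermediate levels need not commute with $\Sigma$. If they have norms $b_i$ and exponentially distributed dwell times $t_i$ with means $\bar t_i$, the flip probability is at most $\mathbb E(\sum_ib_it_i)^2\le2(\sum_ib_i\bar t_i)^2$. This may limit the zero-field scheme. It vanishes for the parity of Eq. (9).

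## 7 Conclusion

We have shown that optical cycling of a nuclear spin 5/2 conserves one bit exactly in the spin-Hamiltonian model. At zero field this holds for any host and any quadrupole tensors, and it applies to ¹⁴¹Pr³⁺ as well as to both stable europium isotopes. The cyclicity is unbounded in the model, whereas field alignment [6] and selective Purcell enhancement [4] give finite values.

A qubit with one basis state in each sector is measured directly. In yttria, a qubit stored within one sector can first be mapped onto the parity by a transverse radio-frequency π pulse. For the cavity of [1], the resulting error bound is 0.36 % at $C=8\cdot10^{-5}$, in place of the projected requirement $C\approx1$.

This figure remains conditional on isolating one ion and on reaching $\varepsilon\le0.03$ and $q\le10^{-5}$. Both parameters can be tested once a single ion is detected: $\varepsilon$ from the count rate in the dark sector, and $q$ from the durations of its bright and dark periods.
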